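\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\zp}{\ensuremath{Z^{\prime}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}

\title{\sc The Leptonic Footprint of the Leptophobic $Z^\prime$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that unitarity forces a generic leptophobic \zp\ to distort the
Drell--Yan spectrum, even when its mixing with the photon and the $Z$ is tuned to
zero. The distortion is typically a dip, whose depth reaches 40\% and does not
depend on the size of the gauge coupling. We derive a lower bound on this signal
which allows for arbitrary mixing and for hidden decays, and use it to constrain
the quark couplings with dimuon searches.
\end{abstract}

\section{Introduction}

Neutral vector bosons coupled only to quarks were proposed thirty years ago as an
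explanation of the $R_b$, $R_c$ and Tevatron jet anomalies~\cite{origin}. As those
anomalies faded, Mangano {\em et al.}~\cite{fate} reassessed the
family-independent models. They found that a \zp\ could still hide below 200~GeV,
or above 600~GeV, where it is too wide for a bump search. Three kinds of
constraint are available today:
\begin{enumerate}
\item Dijet searches bound a universal vector coupling $g_q$ at the level of
0.03--0.13 between 50 and 300~GeV~\cite{cmsjet}, and 0.06--0.26 between 10 and
150~GeV~\cite{cmsgamma} (see also~\cite{atlasgamma}). These limits assume that the
\zp\ decays only to quark pairs.
\item Indirect bounds follow from $\Upsilon$ decays, from the $Z$ width and from
anomaly cancellation~\cite{aranda,dy,dror}. They depend respectively on the
coupling to $b$ quarks, on the mixing, and on the fermions that complete the
model.
\item Dilepton searches apply if kinetic mixing~\cite{holdom} gives the \zp\ a
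leptonic branching ratio~\cite{kssv,darkcast}. The mixing is a free parameter, and
these limits are avoided in practice by taking it to be small~\cite{tuned}.
\end{enumerate}
We show here that the dilepton signal cannot in general be removed in this way. It
has a calculable minimum, fixed by the quark couplings alone. Our main results are
the inequalities (\ref{general}), (\ref{floor}) and (\ref{area}), which cover both
a light and a heavy \zp, and the limit (\ref{limit}) that follows from them.

The mechanism is familiar elsewhere. It produces the window resonances of
Fano~\cite{fano}, and is related to Watson's theorem~\cite{watson}, to
$\rho$--$\gamma$ mixing~\cite{js}, and to the dip caused by a heavy Higgs boson in
$t\bar t$ production~\cite{dsw}. The closest work on \zp\ bosons is
ref.~\cite{kmst}, which studies interference with the Drell--Yan continuum for real
lepton couplings. That interference vanishes with the lepton coupling, while the
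term considered here does not. To our knowledge the resulting bounds are new.

\section{The origin of the signal}

Let the \zp\ have mass $M$ and interaction
$-\zp_\mu\sum_i g_i\,\bar q_i\gamma^\mu q_i$. The index $i$ labels the chiral
quarks lighter than $M/2$, which we treat as massless. As in ref.~\cite{fate},
$g_i=x$ for left-handed quarks and $g_i=y_u,y_d$ for right-handed ones, but we
absorb the gauge coupling into these parameters. The width into quarks and the
total width are
\begin{equation}
\Gamma_q=\frac{M}{8\pi}\sum_j g_j^2\,,\qquad \Gamma=\frac{\Gamma_q}{B}\,,\qquad
0<B\le 1\,.
\end{equation}
The remaining decays may be into any states without Standard Model (SM) charges.

After removing the spinor factors and a factor $1/s$, the SM amplitude for
$q_i\bar q_i\to\ell^+\ell^-$, with lepton chirality $\ell=L,R$, is
\begin{equation}
a_{i\ell}=\sum_{V=\gamma,Z} g_i^V g_\ell^V\,\frac{s}{s-M_V^2}\,.
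\end{equation}
We stay several $Z$ widths away from the $Z$ peak, so that $a_{i\ell}$ is real. The
transverse inverse propagator of the three neutral bosons is
$(s-M_a^2)\delta_{ab}+\Pi_{ab}(s)$. The real part of $\Pi_{\zp V}$ is arbitrary: it
contains the kinetic mixing, the $Z$--\zp\ mixing angle $\xi$, and all loops of
heavy particles. The imaginary parts are fixed by the optical theorem:
\begin{equation}
{\rm Im}\,\Pi_{\zp\zp}=\frac{s\,\Gamma}{M}\,,\qquad
{\rm Im}\,\Pi_{\zp V}=\frac{s}{8\pi}\sum_j g_j\,g_j^V\,. \label{optical}
\end{equation}
Inverting the matrix to first order in $\Pi_{\zp V}$ gives the amplitude
\begin{equation}
A_{i\ell}=a_{i\ell}+\frac{s\,g_i}{s-M^2+is\Gamma/M}
\left[-\sum_V\frac{\Pi_{\zp V}\,g_\ell^V}{s-M_V^2}\right].
\end{equation}
The bracket is the effective lepton coupling. We call its real part $\rho_\ell$. By
eq.~(\ref{optical}), its imaginary part is $-\sum_j g_ja_{j\ell}/8\pi$. Therefore
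\begin{equation}
A_{i\ell}=a_{i\ell}+g_i\,\frac{r_\ell-i\,c_\ell}{t+i}\,, \label{amp}
\end{equation}
where
\begin{equation}
t=\frac{M(s-M^2)}{s\,\Gamma}\,,\qquad r_\ell=\frac{M\rho_\ell}{\Gamma}\,,\qquad
c_\ell=B\,\frac{\sum_j g_j\,a_{j\ell}}{\sum_j g_j^2}\,. \label{defs}
\end{equation}
The neglected terms are of relative order $\alpha$ or $\rho/g$, and the latter is
small by the definition of leptophobia. The leading QCD correction multiplies both
sums in $c_\ell$ by $1+\alpha_s/\pi$, and cancels.

Notice that the product $g_ic_\ell$ contains no loop factor and is unchanged when
all the $g_i$ are rescaled. On resonance, the quark loop in the mixing is divided
by the same loop in the width. For $B=1$, $r_\ell=0$ and $s=M^2$ one finds
$A_{i\ell}=a_{i\ell}-g_ic_\ell$. The component of the SM amplitude along the \zp\
current is then removed entirely.

As a check of the sign and normalization, set $B=1$ and project eq.~(\ref{amp}) on
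the \zp\ current. The result is
$\sum_ig_iA_{i\ell}=(c_\ell t+r_\ell)\sum_jg_j^2/(t+i)$. This has the phase of
resonant $q\bar q$ scattering, as Watson's theorem requires.

\section{The line shape and its lower bound}

For cuts that do not distinguish the lepton charges, the dilepton spectrum is
proportional to $\sigma=\sum_{i,\ell}w_i|A_{i\ell}|^2$. The weights $w_i\ge0$
contain the parton luminosities and the acceptance. Interference between different
flavours starts at order $\alpha_s^2$ and is neglected. We use bold letters for
vectors with components $\ell=L,R$, and define
\begin{equation}
\begin{gathered}
\sigma_0=\sum_{i,\ell}w_ia_{i\ell}^2\,,\qquad S=\sum_iw_ig_i^2\,,\qquad
P_\ell=\sum_iw_ig_ia_{i\ell}\,,\\
\Delta=2\,\bP\cdot\bc-S|\bc|^2\,.
\end{gathered}
\end{equation}
None of these quantities depends on the mixing. Squaring eq.~(\ref{amp}), we obtain
\begin{equation}
\sigma-\sigma_0=\frac{E+O\,t}{1+t^2}\,,\qquad E=S|\br|^2-\Delta\,,\qquad
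O=2\,\bP\cdot\br\,. \label{shape}
\end{equation}
For $\br=0$ the spectrum at $s=M^2$ is depleted by the fraction $\Delta/\sigma_0$.
This statement does not require a narrow resonance.

In what follows we take $E$, $O$ and $\sigma_0$ to be constant across the peak,
which is correct up to terms of order $\Gamma/M$. With $t=\tan(\theta/2)$,
eq.~(\ref{shape}) becomes $(E+E\cos\theta+O\sin\theta)/2$. The distance between its
maximum and its minimum is thus
\begin{equation}
H=\sqrt{E^2+O^2}\,.
\end{equation}

Mixing can fill the dip by making $E$ vanish, but it then generates the odd term
$O$. To quantify this, let $r_\parallel$ and $r_\perp$ be the components of $\br$
parallel and orthogonal to $\bP$, and observe that
\begin{equation}
S\Delta=|\bP|^2-|\bP-S\bc|^2\le|\bP|^2\,. \label{square}
\end{equation}
Setting $\Delta'=\Delta-Sr_\perp^2$, we have $E=Sr_\parallel^2-\Delta'$ and
\[
H^2=\Delta'^2+S^2r_\parallel^4+2r_\parallel^2\left(2|\bP|^2-S\Delta'\right).
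\]
The last term is non-negative by eq.~(\ref{square}). Hence, {\em for any mixing},
\begin{equation}
H\ge\left|\Delta-Sr_\perp^2\right|\,, \label{general}
\end{equation}
with equality at $r_\parallel=0$. If $\Delta<0$, the signal never vanishes. If
$\Delta>0$, it vanishes at just two points of the mixing plane, $r_\parallel=0$ and
$r_\perp=\pm\sqrt{\Delta/S}$.

Equation~(\ref{square}) also gives the identity
\[
H^2=\Delta^2+S^2|\br|^4+2|\br|^2|\bP-S\bc|^2
+2|\bP|^2\left(r_\parallel^2-r_\perp^2\right).
\]
In the special case $\br=q\,\bc$, one has $E=S|\bc|^2q^2-\Delta$ and
$O=q(\Delta+S|\bc|^2)$, so that
\begin{equation}
H^2=(1+q^2)\left(\Delta^2+S^2|\bc|^4q^2\right). \label{factor}
\end{equation}
From these two expressions we conclude that
\begin{equation}
H\ge|\Delta|\qquad\mbox{if}\quad|r_\perp|\le|r_\parallel|\quad\mbox{or if}\quad
\br\parallel\bc\,. \label{floor}
\end{equation}
Kinetic mixing with hypercharge gives $r_\ell\propto Q_\ell$ for $M\ll M_Z$ and
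$r_\ell\propto Y_\ell$ for $M\gg m_t$. We will see that $\bc$ has the same direction
in each case. In both regions, {\em kinetic mixing can only increase the signal}.
The two exceptional points require mass mixing, which we bound in the next section.

Consider next the dependence on $B$. Write $\bc=B\bc_1$, and let $D$ be the value
of $\Delta/\sigma_0$ at $B=1$. Since $B\le1$,
\begin{equation}
\Gamma\Delta=\Gamma_q\left(2\,\bP\cdot\bc_1-BS|\bc_1|^2\right)\ge\Gamma_q\,D\,\sigma_0\,.
\label{hidden}
\end{equation}
The strength of a narrow structure is measured by its equivalent width
$W=\pi\Gamma H/2\sigma_0$. For a pure peak or dip, $W$ is the area divided by the
height of the continuum. For $D>0$, under either condition in eq.~(\ref{floor}),
\begin{equation}
W\ge\frac{\pi}{2}\,D\,\Gamma_q\,. \label{area}
\end{equation}
Equality holds for $\br=0$ and $B=1$. Hidden decays suppress a dijet signal by the
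factor $B$. They broaden the dilepton structure, but cannot bring $W$ below this
value.

The depth $D$ depends on the ratios of the couplings, and on the ratio $\lambda$ of
the total down-type weight to the total up-type weight. Normalizing the latter to
one, $S=(1+\lambda)x^2+y_u^2+\lambda y_d^2$. The two cases of interest are:
\begin{itemize}
\item A light \zp, $M\ll M_Z$. Here $a_{i\ell}=-e^2Q_i$ and $c_\ell=-e^2B\,\bar c$.
For five or four open flavours, $\bar c$ equals
\begin{equation}
\bar c_5=\frac{x+4y_u-3y_d}{3(5x^2+2y_u^2+3y_d^2)}\,,\qquad
\bar c_4=\frac{x+2y_u-y_d}{3(2x^2+y_u^2+y_d^2)}\,.
\end{equation}
Then $\sigma_0=4e^4(4+\lambda)/9$ and
\begin{equation}
D=\frac{6\bar c\,[\,2(x+y_u)-\lambda(x+y_d)\,]-9\bar c^{\,2}S}{2(4+\lambda)}\,.
\end{equation}
\item A heavy \zp, $M\gg m_t$, with no other charged channels open. Here
$a_{i\ell}=g_Y^2(Y_iY_\ell+\cot^2\theta_W\,T^3_iT^3_\ell)$. The isospin term cancels
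in the sum over complete doublets, leaving $c_\ell=g_Y^2\,Y_\ell\,B\,\bar c_4$.
\end{itemize}
Examples are given in table~\ref{depth}. For a light \zp\ at the LHC we assume
$1\le\lambda\le1.5$, the end points being the values for a symmetric sea of four
and five flavours. For a heavy \zp\ we take the valence value $\lambda=1/2$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
$(x,y_u,y_d)/g$ & light, five flavours & $\lambda=1\to1.5$ & heavy\\
\hline
$(0,1,0)$ & $2/(4+\lambda)$ & $40\%\to36\%$ & 33\%\\
$(0,0,1)$ & $\lambda/[2(4+\lambda)]$ & $10\%\to14\%$ & 4\%\\
$(-1,2,-1)$, $E_6$ model~\cite{bkm} & $(35+110\lambda)/[128(4+\lambda)]$ &
 $23\%\to28\%$ & 14\%\\
$(1,1,1)$, baryon number & $(19-11\lambda)/[25(4+\lambda)]$ &
 $6.4\%\to1.8\%$ & 16\%\\
\hline
\end{tabular}
\caption{\label{depth}\small\it Depth $D$ of the Drell--Yan dip, which is
independent of $g$. The last column uses $\cot^2\theta_W=3.2$.}
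\end{table}

The post-Warsaw couplings of ref.~\cite{fate},
$(x,y_u,y_d)\propto(-0.49,2.0,2.1)$, give $D\simeq5\%$ for a heavy \zp. The large
width, which hid that boson from dijet searches, does not dilute the dip.

Accidental zeros of $\Delta$ can be removed by changing the flavour composition of
the sample. Indeed, for $w_i=1$ one finds $\Delta=(2/B-1)|\bc|^2\sum_jg_j^2$. Since
$\Delta$ is linear in the weights, it vanishes for at most one value of $\lambda$,
unless $\bc=0$. Without mixing, the only couplings invisible in every sample are
therefore those on the plane $\bar c=0$.

Our result also changes the standard prediction for a boson coupled to baryon
number. The benchmark of ref.~\cite{darkcast} has $g_i=g_B/3$ and
$|\rho_\ell|=e^2g_B/16\pi^2$. With five flavours the absorptive coupling is
$e^2g_B/36\pi$, so $|q|=9/4\pi$. An estimate based on cross section times branching
ratio keeps only the term $S|\br|^2$ in eq.~(\ref{shape}).
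Equation~(\ref{factor}) gives $H/(S|\br|^2)=9.7$ for $\lambda=1$ and $2.9$ for
$\lambda=1.5$, with $E<0$ throughout. The signal is thus three to ten times larger
than that estimate, and it is a net deficit.

\section{\zp\ phenomenology at the LHC}

Dimuon searches~\cite{cmsmu,cmsgev,lhcb} publish upper limits on peaks. These
limits also constrain the shape (\ref{shape}), because a fit with a floating
background responds to a dip with a positive yield at neighbouring masses.

We compute this response for an idealized version of the scouting fit of
ref.~\cite{cmsmu}. A Gaussian of width $\sigma_m$, centred at $m_0$, is fitted
together with a quartic polynomial in the window $|u|\le5$, where
$u=(m-m_0)/\sigma_m$. The errors are taken to be uniform across the window.

Let $n(u)$ be the unit Gaussian, and let $k(u)$ be the part of $n$ orthogonal to
the quartic polynomials on the window. The least-squares yield for a distortion $f$
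is $\int kf\,du/\int kn\,du$. The Gaussian averages of the Legendre polynomials
${\cal P}_{0,2,4}(u/5)$ are $1$, $-0.44$ and $0.246$. Neglecting the tails of $n$
beyond $|u|=5$, the Fourier transform of $k$ is then
\begin{equation}
\tilde k(\omega)=e^{-\omega^2/2}-j_0(5\omega)-2.2\,j_2(5\omega)-2.214\,j_4(5\omega)\,,
\end{equation}
where the $j_l$ are spherical Bessel functions.

For a narrow \zp, $t=2(m-M)/\Gamma$. Put $\gamma=\Gamma/2\sigma_m$,
$d=(M-m_0)/\sigma_m$ and $\phi=\arg(E+iO)$, with $|\phi|\le\pi$. For $\omega>0$, the
smeared relative distortion has the transform
$(W/\sigma_m)\exp[\,i(\phi+\omega d)-\gamma\omega-\omega^2/2\,]$. By Parseval's
theorem the fit returns, on average, a peak of equivalent width
\begin{equation}
\widehat W=W\int_0^\infty d\omega\,p(\omega)\,e^{-\gamma\omega}\cos(\phi+\omega d)\,,
\end{equation}
where $p\propto\tilde k\,e^{-\omega^2/2}$ is normalized to unit integral. We choose
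the test mass so that $d=-\phi/\omega_0$, and use
$p\cos\theta\ge p-p_+\theta^2/2$, with $p_+=\max(p,0)$. For every phase $\phi$ this
gives
\begin{equation}
\widehat W\ge\kappa W\,,\qquad
\kappa=\int_0^\infty d\omega\,e^{-\gamma\omega}
\left[\,p-\frac{\pi^2}{2}\Big(1-\frac{\omega}{\omega_0}\Big)^2p_+\right].
\end{equation}

The integral can be done by hand with the trapezoidal rule. At
$\omega=0.4,0.6,\dots,3.4$, the values of $200\,p$ are
\[
\begin{gathered}
1.4,\quad 11.9,\quad 46.5,\quad 110.0,\quad 180.6,\quad 219.4,\quad 202.3,\quad 141.0,\\
70.4,\quad 20.6,\quad -1.0,\quad -4.0,\quad -1.2,\quad 0.8,\quad 0.9,\quad 0.4\,.
\end{gathered}
\]
The same rule reproduces the closed form $\int kn\,du=1/(2\sqrt\pi)-0.25126=0.03083$
to four digits. Taking $\omega_0=1.5-0.1\gamma$, we find $\kappa=0.72$, $0.35$ and
$0.17$ for $\gamma=0$, $0.5$ and $1$. These values are described by
\begin{equation}
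\kappa\simeq0.7\,e^{-0.7\,\Gamma/\sigma_m}\qquad(\Gamma\le2\sigma_m)\,.
\end{equation}
The test mass is fixed by the hypothesis and not by the data. The upper limit at
$m_0$ therefore applies to $\kappa W$ with no loss of confidence level.

The limits are quoted for a dark photon with mixing $\epsilon$. For $M\ll M_Z$ its
equivalent width is $3\pi\epsilon^2M/(2\alpha N)$~\cite{best}, where $N=\sum N_cQ^2$
runs over the open quark and lepton channels. The Drell--Yan normalization cancels
in the comparison, and eq.~(\ref{area}) gives
\begin{equation}
\frac{\Gamma_q}{M}<X_1\equiv\frac{3\,\epsilon^2_{\rm max}}{\alpha N\kappa D}
\simeq\frac{85\,\epsilon^2_{\rm max}}{D}\,e^{0.7\,\Gamma/\sigma_m}\qquad(\xi=0)\,.
\label{X1}
\end{equation}
Here $\epsilon^2_{\rm max}$ is the weakest limit within $2.3\,\sigma_m$ of $M$. We
used $\alpha=1/132$ and $N=20/3$. For four flavours the coefficient is about 90.

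It remains to allow for mass mixing. For $M\ll M_Z$ we have $\bP\propto(1,1)$, so
that $r_\perp^2=2\rho_A^2M^2/\Gamma^2$, where $\rho_A=(\rho_R-\rho_L)/2\propto\xi$ is
the axial lepton coupling. It is the same for electrons and muons, and it shifts
the weak charge of Cesium by
\begin{equation}
|\delta Q_W|=\frac{\sqrt2\,|\rho_AK|}{G_FM^2}\,,\qquad K=399\,x+188\,y_u+211\,y_d\,.
\end{equation}
This is the low-mass limit of the expression in ref.~\cite{fate}. We impose
$|\delta Q_W|<1.7$, which covers the 95\%~CL range~\cite{pdg}, assuming no
cancellation against other new physics. With $X=\Gamma_q/M$,
eqs.~(\ref{general}) and (\ref{hidden}) and the inequality $\Gamma\ge\Gamma_q$ imply
\begin{equation}
W\ge\frac{\pi}{2}MD\left(X-\frac{X_0^2}{X}\right),\qquad
X_0=1.7\,\frac{3\,G_FM^2}{2e^2|K|}\sqrt{\frac{S}{(4+\lambda)D}}\,.
\end{equation}
The dimuon limit now requires $X-X_0^2/X<X_1$, that is
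\begin{equation}
\frac{\Gamma_q}{M}<\frac{X_1}{2}+\sqrt{\frac{X_1^2}{4}+X_0^2}\;. \label{limit}
\end{equation}
This bound holds for $D>0$ and $\Gamma\le2\sigma_m$. Neither mixing parameter
appears in it, and the branching ratio enters only through $\Gamma/\sigma_m$.

Table~\ref{limits} evaluates the bounds at two masses, for $\sigma_m=0.01M$ and the
least favourable $\lambda$ in our range.
\begin{itemize}
\item At 7~GeV, CMS quotes $\epsilon^2<9\times10^{-7}$~\cite{cmsgev}. We take this
as $\epsilon^2_{\rm max}$ and assume the same fit response. No dijet search reaches
this mass, so we compare with the bound $\delta R_\Upsilon<2.1$ on two-jet
$\Upsilon$ decays~\cite{aranda,dy}. For our couplings
\[
R_\Upsilon=\frac32\sum_i\left[Q_i-\frac{3g_i(x+y_d)}{2e^2}\,
\frac{M_\Upsilon^2}{M_\Upsilon^2-M^2}\right]^2 .
\]
\item At 25~GeV the dijet search~\cite{cmsgamma} attains its best limit,
$g_q<0.06$. We rescale it with the rate for $q\bar q\to\zp\gamma$, replacing $g_q^2$
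by $B\,[4(x^2+y_u^2)+\lambda'(x^2+y_d^2)]/[2(4+\lambda')]$. We choose the luminosity
ratio $0\le\lambda'\le1$ in favour of that search, and ignore the flavour
dependence of jet tagging. The dimuon limits in this region are at the $10^{-6}$
level~\cite{cmsmu,lhcb}, and we use the reference values
$\epsilon^2_{\rm max}=(1\mbox{--}3)\times10^{-6}$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|ccc}
\hline
 & \multicolumn{2}{c|}{$M=7$ GeV} & \multicolumn{3}{c}{$M=25$ GeV}\\
$(x,y_u,y_d)/g$ & eq.~(\ref{limit}) & $\Upsilon$ & eq.~(\ref{X1}) &
 eq.~(\ref{limit}) & dijets\\
\hline
$(0,1,0)$   & 0.055 & none  & 0.055--0.096 & 0.10--0.12   & 0.085\\
$(0,0,1)$   & 0.105 & 0.13  & 0.087--0.16  & 0.13--0.18   & 0.19\\
$(-1,2,-1)$ & 0.028 & 0.051 & 0.025--0.044 & 0.060--0.067 & 0.038\\
\hline
\end{tabular}
\caption{\label{limits}\small\it Estimated upper limits on $g$ for $B=1$. The
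dimuon inputs are at 90\%~CL, and their combination with $Q_W$ is at no less than
85\%~CL. The dijet input is at 95\%~CL.}
\end{table}

At 7~GeV the new bound is stronger than the $\Upsilon$ bound, by almost a factor of
two for the $E_6$ charges. It also applies when the \zp\ does not couple to $b$
quarks. At 25~GeV and $\xi=0$, it is stronger than the dijet limit in all three
cases if $\epsilon^2_{\rm max}<2\times10^{-6}$. Hidden decays favour it further.
For the first row with $B=0.2$, the dijet limit weakens to $g<0.19$, while
eq.~(\ref{limit}) gives $g<0.14$ for any mixing, even with
$\epsilon^2_{\rm max}=3\times10^{-6}$.

These numbers are estimates and not experimental exclusions. They rest on an
idealized fit and on an assumed range of $\lambda$, and we have not scanned the
observed limits mass by mass. For baryon number the up and down contributions to
$D$ largely cancel, and we do not improve on the dijet limit at $B=1$. In a
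specified completion, the bounds from anomaly cancellation~\cite{dy,dror} may be
stronger than any entry in the table. For a heavy \zp\ we give the predicted
distortion but derive no limit.

\section{Conclusions}

Tuning the mixing to zero does not remove a leptophobic \zp\ from the dilepton
spectrum. Unless its quark current is orthogonal to the electroweak one, it leaves
a structure whose relative height is set by ratios of charges, from a few per cent
to 40\% in the models considered. Both well below and well above the weak scale,
kinetic mixing can only enhance this structure, and hidden decays cannot reduce the
equivalent width of a dip. Mass mixing cancels it at two points only, which atomic
parity violation constrains for a light \zp. Dimuon searches therefore bound the
quark couplings with no assumption on the mixing. The most direct test would be a
fit of the line shape (\ref{shape}) to the existing spectra, with $E$ and $O$ both
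free in sign.

\end{document}
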